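# The Exact Price of Selfishness: Tight Bounds for Conjunctive Query Entailment in $\mathcal{ALC}_{\mathsf{Self}}$, Even for a Fixed Knowledge Base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednarczyk and Rudolph proved that conjunctive query (CQ) entailment in $\mathcal{ALC}_{\mathsf{Self}}$ is 2ExpTime-hard, using knowledge bases whose size and signature grow with the input. We show that one fixed knowledge base, with one role name and one concept name, is already 2ExpTime-hard for queries of treewidth two. Neither the signature nor the treewidth can be reduced.

We also determine the deterministic time complexity, unconditionally and up to a constant factor in the top exponent. It is $2^{2^{\Theta(\sqrt{m\log m})}}$ for the fixed knowledge base and queries with $m$ atoms, and $2^{2^{\Theta(\sqrt n\,\log n)}}$ for arbitrary inputs of size $n$. Both bounds are cases of a tight trade-off between the size of the knowledge base and the size of the query. The same trade-off holds for $\mathcal{ALCI}$.

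## 1 Introduction

The cost of answering conjunctive queries over description logic (DL) ontologies depends sharply on the available constructors. CQ entailment is ExpTime-complete for $\mathcal{ALC}$, but it becomes 2ExpTime-complete with inverse roles [Lut08], with transitivity and role hierarchies [ELOS09], or with two transitive roles [IJMM25]. Bednarczyk and Rudolph [BR22] added the $\mathsf{Self}$ operator to this list, with membership following from [CEO09]. See [BR23] for the wider picture and [Bed24] for rooted queries.

To simulate a tape of length $2^N$, the reduction of [BR22] uses $\Theta(N)$ role names, a knowledge base (KB) depending on $N$ and on the machine, and a query with $\Theta(N^2)$ atoms. This raises two questions. Does the hardness persist when the KB is fixed? And what is the true doubly exponential running time?

The closest result on the first question concerns disjunctive inclusion dependencies. There, CQ entailment is 2ExpTime-hard for a fixed rule set with ternary predicates, and for varying rule sets with binary predicates [BMP13]. Bounding the treewidth of the query does not help in that setting [BMMP16]. We know of no earlier answer to the second question.

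**Our results.** Put
$$F(m,t):=\log t+\sqrt{m\,\log t\,\log\Big(2+\frac{m}{\log t}\Big)}.$$

- Entailment of a CQ with $m$ atoms by a KB of size $t$ is decidable in time $2^{2^{O(F(m,t))}}$, even with both $\mathsf{Self}$ and inverses (Theorem 7.1). For a fixed KB, the top exponent is thus sublinear in $m$.
- This is optimal for KB sizes ranging from a constant up to $2^m$. The lower bound holds for each of $\mathcal{ALC}_{\mathsf{Self}}$ and $\mathcal{ALCI}$, with one role name and queries of treewidth two (Theorem 8.1).
- One fixed $\mathcal{ALC}_{\mathsf{Self}}$ KB with one role name and one concept name has a 2ExpTime-complete entailment problem, of time complexity $2^{2^{\Theta(\sqrt{m\log m})}}$. With two concept names, it suffices to use $\mathsf{Self}$ only to declare the role reflexive (Theorem 8.3). These restrictions are sharp (Proposition 8.4).

Several ingredients come from earlier work. Letting the KB generate candidate computations and the query find copying errors is the scheme of Lutz [Lut08]; see also [BMS08]. Encoding a bit by a difference in depth appears in [Lut08, ELOS09], simulating tree automata by disjunctive rules in [BMP13], and letting a query wait on a loop in [BR22]. Our algorithm combines Baker's shifting technique [Bak94] with type elimination [Pra79].

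## 2 Preliminaries

Logarithms are binary, and $[n]:=\{0,\dots,n-1\}$. Running times refer to deterministic multi-tape Turing machines.

**DLs.** The concepts of $\mathcal{ALCI}_{\mathsf{Self}}$ are given by
$$C,D::=\top\mid A\mid\neg C\mid C\sqcap D\mid C\sqcup D\mid\exists r.C\mid\exists r^-.C\mid\exists r.\mathsf{Self},$$
with the usual semantics. In particular, $\exists r.\mathsf{Self}$ holds at the elements that have an $r$-loop. Omitting $\exists r^-.C$ gives $\mathcal{ALC}_{\mathsf{Self}}$, and omitting $\exists r.\mathsf{Self}$ gives $\mathcal{ALCI}$. A KB $\mathcal K$ consists of finitely many inclusions $C\sqsubseteq D$ and a finite non-empty set of assertions $C(a)$, $r(a,b)$. Its size $|\mathcal K|\ge2$ is its number of symbol occurrences, where each name counts as one symbol.

**Queries.** A CQ $q$ is a conjunction of $|q|$ atoms $A(x)$ and $r(x,y)$ over variables $\mathrm{Var}(q)$. A *match* is an assignment that satisfies all atoms. We write $\mathcal K\models q$ if $q$ has a match in every model of $\mathcal K$. A model without a match is a *countermodel*. Homomorphisms preserve matches. Connectedness and treewidth refer to the undirected graph that joins distinct variables sharing an atom.

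We write queries as *terms*, built from role names by converse $R^-$, composition $R;R'$ and intersection $R\cap R'$. The $j$-fold composition of $R$ is $R^j$. A term denotes a CQ with two end variables and one atom per occurrence of a role name. This CQ has treewidth at most two. Indeed, by induction it has a decomposition of width at most two in which some bag contains both end variables: for a composition, join the two decompositions by a bag holding the two ends and the middle variable, and for an intersection, by a bag holding the two ends.

### 2.1 Alternating Machines and Tilings

A *tiling system* consists of a set of tiles $\Gamma=\{1,\dots,g\}$, non-empty relations $V_{b,\delta}\subseteq\Gamma^2$ for $b,\delta\in\{0,1\}$, and two tiles $\tau_0,\tau_*$. For $p\in[W]$, a *$(W,p)$-tiling* is a map $f:\{0,1\}^*\times[W]\to\Gamma$ such that

- **(T1)** $f(\varepsilon,0)=\tau_0$ and $f(\varepsilon,p)=\tau_*$;
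- **(T2)** $(f(u,i),f(ub,i+\delta))\in V_{b,\delta}$ whenever $i+\delta<W$.

For $w\in\{0,1\}^*$, let $p_w$ be two plus the number with binary expansion $1w$.

**Lemma 2.1.** *There are a tiling system and a 2ExpTime-hard language $\mathcal L\subseteq\{0,1\}^*$, not decidable in time $O(2^{2^{|w|/3}})$, with the following property. For all $w$ and all $W\ge2^{|w|+3}$, we have $w\in\mathcal L$ iff a $(W,p_w)$-tiling exists.*

*Proof.* By padding, $\mathrm{DTIME}(2^{2^{|w|}})$ contains a 2ExpTime-hard language $\mathcal L_0$. By the time hierarchy theorem, it contains a language $\mathcal L_1\notin\mathrm{DTIME}(2^{2^{|w|/2}})$. Put $\mathcal L:=0\mathcal L_0\cup1\mathcal L_1$.

By [CKS81], $\mathrm{ASPACE}(S)=\mathrm{DTIME}(2^{O(S)})$ for $S\ge\log$. Hence there is a one-tape alternating machine which, started at the left end of $\triangleright\,\square^{p_w-2}\triangleleft$, stays within these cells, halts on every branch, and accepts iff $w\in\mathcal L$. It recovers $w$ by counting the blanks and then works in the available space, which is at least $2^{|w|}$. We may assume that each configuration has successors numbered $0$ and $1$, possibly equal, and we regard final configurations as their own successors.

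Pad configurations to length $W$ with a fresh symbol $\#$, using one copy on the left and at least one on the right. They become words over an alphabet $\Lambda$ in which the scanned letter also carries the state. There are maps $\phi_0,\phi_1:\Lambda^3\to\Lambda$ that compute each letter of the respective successor from the three letters around that position. We choose them with $\phi_e(\cdot,\#,\cdot)=\#$.

A *pre-tile* is one of five symbols $s_1,\dots,s_5$, or a tuple $(\gamma_-,\gamma,\gamma_+,e_0,e_1)\in\Lambda^3\times\{0,1\}^2$. In a tuple, the *centre* $\gamma$ must not carry the rejecting state, and $(e_0,e_1)=(0,1)$ is required if $\gamma$ carries a universal state. We define relations on pre-tiles:

- $H$ contains $s_1s_2,\ s_2s_3,\ s_3s_3,\ s_3s_4,\ s_4s_5,\ s_5s_5$, and all pairs $((\gamma_1,\gamma_2,\gamma_3,e_0,e_1),(\gamma_2,\gamma_3,\gamma_4,e_0,e_1))$.
- $D_b$ relates $s_1,\dots,s_5$ to all tuples whose centre is, respectively, $\#$, $\triangleright$ with the initial state, $\square$, $\triangleleft$, and $\#$. It relates $(\gamma_-,\gamma,\gamma_+,e_0,e_1)$ to all tuples with centre $\phi_{e_b}(\gamma_-,\gamma,\gamma_+)$.

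A *pre-tiling* labels $\{0,1\}^*\times[W]$ by pre-tiles. It must respect $H$ from $(u,i)$ to $(u,i+1)$ and $D_b$ from $(u,i)$ to $(ub,i)$, and have $s_1$ at $(\varepsilon,0)$ and $s_4$ at $(\varepsilon,p_w)$.

Row $\varepsilon$ of a pre-tiling is necessarily $s_1s_2s_3^{p_w-2}s_4s_5\cdots s_5$, so the centres in rows $0$ and $1$ spell the initial configuration. In each row $u\ne\varepsilon$ the pair $(e_0,e_1)$ is constant, and row $ub$ spells successor number $e_b$ of row $u$. The unconstrained entries at the two borders do not matter, because the border centres are $\#$. No row is rejecting, and both successors of every universal configuration occur. As all branches halt, the machine accepts. Conversely, an accepting strategy yields a pre-tiling.

Finally, let the tiles be pairs of pre-tiles, with $\tau_0=(s_1,s_1)$, $\tau_*=(s_4,s_4)$ and
$$V_{b,0}=\{((x,y),(y,z)):(y,z)\in D_b\},\qquad V_{b,1}=\{((x,y),(y',z)):(y,y')\in H\}.$$
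In a tiling, the first component at $(ub,i)$ equals the second component at $(u,i)$, so the second components form a pre-tiling. Conversely, a pre-tiling becomes a tiling if each entry is preceded by the corresponding entry of the parent row, or by itself in row $\varepsilon$. ∎

We fix this language and this tiling system. In particular, $g$ is a constant.

## 3 An Overview of the Encoding

Each row of a tiling is stored in a *register*, a tree whose paths spell addresses. A fixed KB cannot know the address length, so registers are infinite and carry tiles on every level. The query inspects only level $N$. Addresses start with the least significant digit, so one finite rule performs incrementation for all lengths at once. The KB cannot know $p_w$ either. It therefore provides wildcard digits, which the query reads as the digits of $p_w$.

The query looks for two nodes in consecutive registers that have equal addresses and different tiles. A query path between such nodes has $\Omega(N)$ atoms, and the earlier reductions use at least one path per address bit. We attach to each node an infinite path, its *ruler*. A short subquery turns $\Theta(\log N)$ address bits into a position on a ruler, and one long path then compares two such positions. This saves a logarithmic factor, and Section 7 shows that no further saving is possible.

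## 4 Tree Grammars

It is convenient to describe the intended structures using many roles, and to translate them to one role afterwards.

**Definition 4.1 (grammar).** A *grammar* $G$ is a finite set of *types* with a start type $\theta_0$. Each type $\theta$ has finite sets $\mathrm{in}(\theta)$ and $\mathrm{loop}(\theta)$ of role names, and a finite list of *slots*, each of which is a non-empty set of types. We require $\mathrm{loop}(\theta_0)=\emptyset$.

A *$G$-tree* has a root of type $\theta_0$. Each node has exactly one child per slot of its type, and the child's type belongs to that slot. We view the tree as an interpretation: a node of type $\theta$ has an $s$-loop iff $s\in\mathrm{loop}(\theta)$, and an $s$-edge from its parent iff $s\in\mathrm{in}(\theta)$. The *depth* of a node is its distance from the root.

For the axiomatisation we use one role name $r$ and concept names $T_\theta$, $X_s$, $E$, $Z$. For a set $Y$ of roles, $X_Y$ is the conjunction of all $X_s$ with $s\in Y$. Below, the conjunctions range over the slots $S$ of $\theta$.

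1. The KB $\mathcal K^{\mathsf{self}}_G$ consists of $T_{\theta_0}(a)$, the reflexivity axiom $\top\sqsubseteq\exists r.\mathsf{Self}$, and, for each $\theta$,
$$T_\theta\sqsubseteq E\sqcap X_{\mathrm{loop}(\theta)}\sqcap\mathop{\sqcap}_{S}\ \bigsqcup_{\theta'\in S}\exists r.\big(X_{\mathrm{in}(\theta')}\sqcap\exists r.T_{\theta'}\big).$$
For a CQ $q$ over the roles of $G$, we obtain $q^{\mathsf{self}}$ by replacing each atom $s(x,y)$ by
$$E(x)\wedge r(x,z)\wedge X_s(z)\wedge r(z,y)\wedge E(y).$$

2. The $\mathcal{ALCI}$ KB $\mathcal K^{\mathsf{inv}}_G$ consists of $T_{\theta_0}(a)$ and, for each $\theta$,
$$T_\theta\sqsubseteq\mathop{\sqcap}_{S}\ \bigsqcup_{\theta'\in S}\exists r.\Big(X_{\mathrm{in}(\theta')}\sqcap\exists r.\exists r^-.\big(Z\sqcap X_{\mathrm{loop}(\theta')}\sqcap\exists r^-.T_{\theta'}\big)\Big).$$
We obtain $q^{\mathsf{inv}}$ by replacing each atom $s(x,y)$ by
$$r(x,z)\wedge X_s(z)\wedge r(z,z')\wedge r(z'',z')\wedge Z(z'')\wedge r(y,z'').$$

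The variables $z,z',z''$ are fresh for each atom. Both translations multiply $|q|$ by at most six and preserve having treewidth at most two.

**Lemma 4.2.** *Each of $\mathcal K^{\mathsf{self}}_G\models q^{\mathsf{self}}$ and $\mathcal K^{\mathsf{inv}}_G\models q^{\mathsf{inv}}$ holds iff $q$ has a match in every $G$-tree.*

*Proof.* In each case we turn a $G$-tree $\mathfrak T$ into a model $\mathcal I_{\mathfrak T}$, in which the nodes of type $\theta$ form the extension of $T_\theta$.

In the first case, replace the edge from $u$ to its child $v$ by an $r$-path $u\to v'\to v$, and add all $r$-loops. Put the original nodes into $E$. For $v$ of type $\theta$, put $v$ into $X_s$ for $s\in\mathrm{loop}(\theta)$, and put $v'$ into $X_s$ for $s\in\mathrm{in}(\theta)$. A walk of length two between elements of $E$ has the form $v,v,v$ or $u,v',v$. Hence the replacement of $s(x,y)$ defines exactly $s^{\mathfrak T}$.

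In the second case, replace the edge by $u\to v'\to v''\leftarrow v'''\leftarrow v$. Put $v'$ into $X_s$ for $s\in\mathrm{in}(\theta)$. Put $v'''$ into $Z$, and into $X_s$ for $s\in\mathrm{loop}(\theta)$. A match of the replacement of $s(x,y)$ must send $(x,z,z',z'',y)$ to some $(u,v',v'',v''',v)$ or $(v,v''',v'',v''',v)$. Again it defines exactly $s^{\mathfrak T}$.

So the translated query has a match in $\mathcal I_{\mathfrak T}$ iff $q$ has one in $\mathfrak T$. This proves the "only if" directions.

Conversely, take any model $\mathcal J$ of the KB. Starting at $a^{\mathcal J}$, choose for each slot a satisfied disjunct together with witnesses for it, and continue from the witness of $T_{\theta'}$. This builds a $G$-tree $\mathfrak T$ and a homomorphism $\mathcal I_{\mathfrak T}\to\mathcal J$, which transfers the match to $\mathcal J$. ∎

## 5 From Tilings to Registers

Fix $\lambda\ge1$. A *digit* is an element of $[2^\lambda]$, and its bits are numbered by $c\in[\lambda]$. We define a grammar $G_\lambda$ that depends on $\lambda$ alone. Every parent–child edge carries the role $\mathit{down}$. All other roles and all loops are listed below.

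**Spine and registers.** The start type is $\mathsf{spine}$, with slots $\{\mathsf{spine}\}$ and $\{\mathsf{reg}_{\mathsf{init}}\}$. Each of $\mathsf{reg}_{\mathsf{init}},\mathsf{reg}_0,\mathsf{reg}_1$ has the slots $\{\mathsf{reg}_0\}$ and $\{\mathsf{reg}_1\}$, as well as further slots given below. Nodes of these three types are *registers*. Edges into nodes of type $\mathsf{reg}_0$ or $\mathsf{reg}_1$ carry $\mathit{next}$. Thus initial registers occur at arbitrarily large depth, and each starts a full binary tree of registers.

**Cells.** Each register has two *tracks*, as in the following table.

| register | track | initial carry | allowed pairs $(\tau^\uparrow,\tau^\downarrow)$ |
|---|---|---|---|
| $\mathsf{reg}_b$ | $\mathsf{copy}_b$ | $0$ | $V_{b,0}$ |
| $\mathsf{reg}_b$ | $\mathsf{shift}_b$ | $1$ | $V_{b,1}$ if $\kappa'=0$, and $\Gamma^2$ if $\kappa'=1$ |
| $\mathsf{reg}_{\mathsf{init}}$ | $\mathsf{first}$ | $1$ | $\Gamma^2$ if $\kappa'=0$, and $\Gamma\times\{\tau_0\}$ if $\kappa'=1$ |
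| $\mathsf{reg}_{\mathsf{init}}$ | $\mathsf{pin}$ | $0$ | $\Gamma\times\{\tau_*\}$ |

For a track $\rho$, a carry $\kappa\in\{0,1\}$ and a digit $a$, the slot $S(\rho,\kappa,a)$ consists of all *cell types* $(\rho,\kappa',a^\uparrow,a^\downarrow,\tau^\uparrow,\tau^\downarrow)$ such that:

- $a^\uparrow=a$;
- if $\rho\neq\mathsf{pin}$, the digit $a^\downarrow$ and the carry $\kappa'$ satisfy $a+\kappa=a^\downarrow+2^\lambda\kappa'$;
- if $\rho=\mathsf{pin}$, then $a^\downarrow$ is the wildcard $*$ and $\kappa'=0$;
- the pair $(\tau^\uparrow,\tau^\downarrow)$ is allowed by the table.

A register has the slots $S(\rho,\kappa,a)$ for each of its tracks $\rho$, the initial carry $\kappa$ of $\rho$, and all digits $a$. A cell with track $\rho$ and carry $\kappa'$ has the slots $S(\rho,\kappa',a)$ for all $a$. Edges into cells carry $\mathit{dig}$. The *level* of a cell is its distance from its register. The upper data ($\uparrow$) will be compared with the parent register, and the lower data ($\downarrow$) with the child registers.

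**Rulers.** Each cell $v$ has one more slot, which starts an infinite path $v=v[0],v[1],v[2],\dots$, called the ruler of $v$.

- The role $\mathit{slide}$ labels every edge of the ruler and a loop at every $v[j]$.
- For $s\in\{\uparrow,\downarrow\}$, $c\in[\lambda]$ and $e\in\{0,1\}$, the role $\mathit{add}^s_{c,e}$ is *active* at $v$ if $a^s$ is a digit whose bit $c$ is $1$, or if $a^s=*$ and $e=1$. If active, it labels every edge of the ruler. Otherwise it labels a loop at every $v[j]$.
- The node $v[\tau^\downarrow]$ has an $\mathit{is}$-loop. Each node $v[\sigma]$ with $\sigma\in\Gamma\setminus\{\tau^\uparrow\}$ has an $\mathit{isnot}$-loop.

The type of $v[j]$ only needs to record the type of $v$ and $\min(j,g+1)$. So $G_\lambda$ has $O(2^\lambda)$ types, each with an axiom of size $O(2^\lambda)$. Both KBs of Section 4 therefore have size $O(4^\lambda)$.

Now fix $N\ge1$, put $W:=2^{\lambda N}$, and fix $p\in[W]$. Let $p_{\ell,c}$ be the bit of weight $2^{\lambda(\ell-1)+c}$ in $p$. For a cell $v$ on level $\ell\le N$, let $\mathrm{bit}^s_c(v)$ be bit $c$ of its digit $a^s$, or $p_{\ell,c}$ if $a^s=*$. By construction,
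$$\text{the unique }\mathit{add}^s_{c,p_{\ell,c}}\text{-successor of }v[j]\text{ is }v[j+\mathrm{bit}^s_c(v)].\tag{1}$$

A cell $v$ on level $N$, with ancestor $v^{(\ell)}$ on level $\ell$, has the upper and lower *addresses*
$$\mathrm{adr}^s(v):=\sum_{\ell=1}^N\sum_{c\in[\lambda]}2^{\lambda(\ell-1)+c}\,\mathrm{bit}^s_c(v^{(\ell)}).$$
In each track of a register, every $i\in[W]$ is the upper address of exactly one level-$N$ cell. The lower address of that cell is

- $i$ on $\mathsf{copy}_b$;
- $(i+1)\bmod W$ on $\mathsf{shift}_b$ and $\mathsf{first}$, where the cell has carry $1$ iff $i=W-1$;
- $p$ on $\mathsf{pin}$.

In particular, every $i\in[W]$ occurs as a lower address in every register.

**Definition 5.1 (clash).** An *$\ell$-pair* consists of a level-$\ell$ cell $x$ of a register $z$ and a level-$\ell$ cell $y$ of a child register of $z$. It is *deep* if $z$ has depth at least $L:=2N+g$. A *clash* is an $N$-pair $(x,y)$ with $\mathrm{adr}^\downarrow(x)=\mathrm{adr}^\uparrow(y)$ and $\tau^\downarrow(x)\ne\tau^\uparrow(y)$.

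**Lemma 5.2.** *If a $(W,p)$-tiling exists, then some $G_\lambda$-tree has no clash. If some $G_\lambda$-tree has no deep clash, then a $(W,p)$-tiling exists.*

*Proof.* The only freedom in a $G_\lambda$-tree is the choice of an allowed pair of tiles at each cell. In each binary tree of registers, we index the registers by words $u\in\{0,1\}^*$, with $\varepsilon$ for the initial one.

Let $f$ be a tiling. Give each level-$N$ cell $v$ of register $u$ the lower tile $f(u,\mathrm{adr}^\downarrow(v))$. Give it the upper tile $f(u',\mathrm{adr}^\uparrow(v))$ if $u=u'b$, and any upper tile if $u=\varepsilon$. These pairs are allowed by (T1) and (T2). On all other levels choose arbitrary allowed pairs. The resulting tree has no clash.

For the second claim, work below an initial register of depth at least $L$, and fix $u$ and $i$. Consider the level-$N$ cells of register $u$ with lower address $i$, and the level-$N$ cells of registers $u0,u1$ with upper address $i$. Both sets are non-empty. Since there is no deep clash, all lower tiles in the first set and all upper tiles in the second are equal. Call this tile $f(u,i)$. The tracks $\mathsf{first}$ and $\mathsf{pin}$ now give (T1). The tracks $\mathsf{copy}_b$ and $\mathsf{shift}_b$ give (T2) for $\delta=0$ and $\delta=1$, respectively. ∎

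## 6 Detecting Clashes with a Short CQ

Let $J\ge2$, and put $k:=\lfloor\log J\rfloor$, $M:=2^k$ and $N:=kJ$. Note that $kM\le N$. This section proves the following lemma.

**Lemma 6.1.** *Given $\lambda$, $J$ and $p\in[2^{\lambda N}]$, one can construct, in time polynomial in $\lambda J$, a CQ $Q$ with $O(\lambda kJ^2)$ atoms and treewidth at most two, such that for every $G_\lambda$-tree:*

- *if $Q$ has a match, then the tree has a clash;*
- *if the tree has a deep clash, then $Q$ has a match.*

Write $\mathit{up}$ for $\mathit{down}^-$. Since there are no $\mathit{down}$-loops, each $\mathit{up}$ or $\mathit{down}$ step changes the depth by exactly one.

We first convert $k$ bits into a depth. Fix $s\in\{\uparrow,\downarrow\}$, $c\in[\lambda]$ and a level $\ell\in\{k,2k,\dots,N\}$. Put $R_0:=\mathit{add}^s_{c,p_{\ell,c}}$, and for $1\le j<k$ put
$$R_j:=\Big(\big(R_{j-1};\mathit{up}^M;\mathit{down}^M\big)\cap\big(\mathit{up}^j;\mathit{slide}^M\big)\Big);\big(\mathit{add}^s_{c,p_{\ell-j,c}}\big)^{2^j}.$$
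The intersection moves a pointer to the next ruler without changing its depth, and the last factor adds the next bit with weight $2^j$. The term $\mathit{Read}^s_{\ell,c}:=R_{k-1}$ has $O(kM)=O(N)$ atoms.

**Lemma 6.2.** *Let $v$ be a cell on level $\ell$. For $0\le j<k$, let $v_j$ be its $j$-th ancestor, and put $n_j:=\sum_{i\le j}2^i\,\mathrm{bit}^s_c(v_i)$. The only possible $R_j$-successor of $v$ is $v_j[j+n_j]$, which has depth $\mathrm{depth}(v)+n_j$. If $\mathrm{depth}(v)\ge M$, then this node is indeed an $R_j$-successor of $v$.*

*Proof.* For $j=0$ this is (1). Let $j\ge1$. By induction, the first term of the intersection reaches only nodes of depth $\mathrm{depth}(v)+n_{j-1}$. The second term reaches exactly $v_j[0],\dots,v_j[M]$. The only candidate for the intersection is therefore $v_j[j+n_{j-1}]$.

We have $j+n_{j-1}<k+2^{k-1}\le M$, so the second term reaches this candidate. Both the candidate and $v_{j-1}[j-1+n_{j-1}]$ lie $j+n_{j-1}\le M$ steps below $v_j$. If $\mathrm{depth}(v)\ge M$, they thus have a common $M$-th ancestor, and the first term reaches the candidate too. By (1), the last factor then leads exactly to $v_j[j+n_j]$. ∎

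Write $\mathrm{val}^s_c(v):=n_{k-1}$. This number is less than $M$ and determines the $k$ bits that were read. We compare values and tiles across registers using
$$\begin{aligned}
\mathit{Cross}&:=\mathit{up}^L;\mathit{down}^{L+1},\\
\mathit{Eq}_{\ell,c}&:=\mathit{Read}^\downarrow_{\ell,c};\mathit{Cross};(\mathit{Read}^\uparrow_{\ell,c})^-,\\
\mathit{Diff}&:=\mathit{slide}^g;\mathit{is};\mathit{Cross};\mathit{isnot};(\mathit{slide}^-)^g.
\end{aligned}$$
Each of these terms has $O(N)$ atoms.

**Lemma 6.3.** *Let $(x,y)$ be an $\ell$-pair. If $\mathit{Eq}_{\ell,c}(x,y)$ holds, then $\mathrm{val}^\downarrow_c(x)=\mathrm{val}^\uparrow_c(y)$. If $\mathit{Diff}(x,y)$ holds, then $\tau^\downarrow(x)\ne\tau^\uparrow(y)$. For deep pairs, both converses hold.*

*Proof.* We have $\mathrm{depth}(y)=\mathrm{depth}(x)+1$, and $\mathit{Cross}$ increases the depth by exactly one. So the first implication follows from Lemma 6.2. In a match of $\mathit{Diff}(x,y)$, the term $\mathit{Cross}$ connects $x[\tau^\downarrow(x)]$ to some $y[\sigma]$ with $\sigma\ne\tau^\uparrow(y)$. Comparing depths gives $\sigma=\tau^\downarrow(x)$, which proves the second implication.

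For the converses, let $z$ be the register of $x$. Its depth is at least $L\ge M$, so the successors described in Lemma 6.2 exist. In either case, the two nodes that $\mathit{Cross}$ must connect lie $d$ and $d+1$ steps below $z$, for some $d\le N+\max(M,g)\le L$. Going up $L$ steps from the first node reaches $z$ or an ancestor of $z$. The second node lies $L+1$ steps below that node. ∎

*Proof of Lemma 6.1.* Put $P_0:=\mathit{next}$ and, for $1\le i\le J$,
$$P_i:=\big((\mathit{dig}^-)^k;P_{i-1};\mathit{dig}^k\big)\cap\bigcap_{c\in[\lambda]}\mathit{Eq}_{ik,c}.$$
By induction on $i\ge 1$ and Lemma 6.3, every pair $(x,y)$ satisfying $P_i$ is an $ik$-pair in which the lower bits along the path to $x$ equal the upper bits along the path to $y$. By the same induction, every deep $ik$-pair with this property satisfies $P_i$. Hence $Q:=P_J\cap\mathit{Diff}$ has both required properties. It is a term with $O(\lambda JN)=O(\lambda kJ^2)$ atoms. ∎

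Combining Lemmas 2.1, 4.2, 5.2 and 6.1 gives our reduction.

**Corollary 6.4.** *There is an integer $C\ge1$ such that the following holds for each of $\mathcal K_\lambda:=\mathcal K^{\mathsf{self}}_{G_\lambda}$ and $\mathcal K_\lambda:=\mathcal K^{\mathsf{inv}}_{G_\lambda}$. Let $\lambda\ge1$, $J\ge2$ and $k=\lfloor\log J\rfloor$. For every word $w$ with $|w|+3\le\lambda kJ$, there is a CQ $q$ of treewidth at most two with*
$$|\mathcal K_\lambda|\le C4^\lambda,\qquad|q|\le C\lambda kJ^2,\qquad w\in\mathcal L\iff\mathcal K_\lambda\not\models q.$$
*The KB and the query can be constructed in time polynomial in $2^\lambda J$.*

## 7 A Matching Algorithm

**Theorem 7.1.** *For an $\mathcal{ALCI}_{\mathsf{Self}}$ KB $\mathcal K$ of size $t$ and a CQ $q$ with $m$ atoms, one can decide $\mathcal K\models q$ in time $2^{2^{O(F(m,t))}}$.*

The idea is to cut a forest-shaped model at every $h$-th level. For any match, some choice of the offset cuts at most $m/h$ atoms. It is then enough to record matches of subqueries with a small boundary, and there are few of those.

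The function $F$ is non-decreasing in both arguments, because $x\log(2+m/x)$ increases with $x$. A KB entails a CQ iff it entails each connected component. So we may assume that $q$ is connected.

A *forest* is an interpretation consisting of at most $t$ trees of out-degree at most $t$, whose roots interpret the individual names of $\mathcal K$. Each child is linked to its parent by one role, in either direction. In addition there may be loops, and edges between roots. Concept and role names not in $\mathcal K$ are empty.

If a countermodel $\mathcal I$ exists, then a forest countermodel exists, by the usual unravelling. First empty the names not in $\mathcal K$, and take as roots the substructure on the named elements. For each copy of an element $d$, and each subconcept $\exists s.D$ of $\mathcal K$ true at $d$, add an $s$-child that copies a witness, including its concept names and loops. Sending copies to their originals is a homomorphism into $\mathcal I$, so $q$ has no match. By induction on concepts, copies and originals satisfy the same subconcepts of $\mathcal K$, so the forest is a model.

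Fix an integer $h\ge1$. For $U\subseteq\mathrm{Var}(q)$, let $\partial U$ be the set of atoms with one variable in $U$ and one outside. The variables of $U$ that occur in $\partial U$ are its *ports*. A *piece* is a non-empty $U$ with $|\partial U|\le m/h$. In particular, $\mathrm{Var}(q)$ is a piece. As $q$ is connected, $\partial U$ determines $U$ up to complement. So the number $P$ of pieces satisfies
$$P\le2\sum_{i\le m/h}\binom mi\le2h^{m/h}\Big(1+\frac1h\Big)^m\le2(3h)^{m/h}.\tag{2}$$

We use two kinds of *windows* in a forest. For a non-root $v$, the window $\mathcal W_v$ consists of $v$ and its descendants at distance less than $h$. For $1\le j\le h$, the window $\mathcal W^j$ consists of all nodes of depth less than $j$. The *exits* of a window are the children of its nodes that lie outside it.

**Definition 7.2 (certificate).** Let $\alpha$ assign a set of pieces to each non-root node. A *local match* of $U$ in a window is a map $\pi$ from $U$ to the window and its exits such that:

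- for each exit $u$, the set $\pi^{-1}(u)$ is empty or belongs to $\alpha(u)$;
- each atom with all variables in $U$ holds under $\pi$, unless all its variables are sent to the same exit.

We call $\alpha$ a *certificate* if:

- **(C1)** whenever a piece $U$ has a local match in $\mathcal W_v$ sending all its ports to $v$, we have $U\in\alpha(v)$;
- **(C2)** $\mathrm{Var}(q)$ has no local match in any of $\mathcal W^1,\dots,\mathcal W^h$.

**Lemma 7.3.** *A forest has a certificate iff it has no match of $q$.*

*Proof.* Suppose there is no match. Put a piece $U$ into $\alpha(v)$ iff the atoms over $U$ are satisfied by some map from $U$ into the subtree of $v$ that sends all ports of $U$ to $v$.

Consider a local match $\pi$ of a set $U$. On each non-empty set $\pi^{-1}(u)$, with $u$ an exit, replace $\pi$ by a map witnessing $\pi^{-1}(u)\in\alpha(u)$. The atoms inside these sets now hold. In any other atom over $U$, a variable from $\pi^{-1}(u)$ is a port of that set, so it is still sent to $u$. Hence all atoms over $U$ hold, and variables sent into the window have not moved. This proves (C1) and (C2).

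Conversely, suppose that $\alpha$ is a certificate and $\pi$ is a match of $q$. Each atom is sent onto at most one parent–child edge. So for some $j\in\{1,\dots,h\}$, at most $m/h$ atoms are sent onto edges whose lower end has depth congruent to $j$ modulo $h$. Call the non-root nodes of these depths *cut nodes*.

For a cut node $v$, let $U_v$ be the set of variables sent into the subtree of $v$. Every atom of $\partial U_v$ is sent onto the edge above $v$. Therefore $U_v$ is empty or a piece, and $\pi$ sends its ports to $v$.

Only finitely many sets $U_v$ are non-empty. We show $U_v\in\alpha(v)$ for these, starting from the deepest. The exits of $\mathcal W_v$ are cut nodes. Restrict $\pi$ to $U_v$, and for each exit $u$ move all variables of $U_u$ up to $u$. Ports do not move. So every atom over $U_v$ that is not inside a single $U_u$ still holds. By induction we have obtained a local match, and (C1) gives $U_v\in\alpha(v)$.

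The exits of $\mathcal W^j$ are cut nodes as well. The same operation thus gives a local match of $\mathrm{Var}(q)$ in $\mathcal W^j$, contradicting (C2). ∎

*Proof of Theorem 7.1.* We decide whether some forest model of $\mathcal K$ has a certificate. Label each node by the subconcepts of $\mathcal K$ claimed to hold there, its loops, the role linking it to its parent, and its set of pieces. A label has $O(t+P)$ bits.

Call a node *correct* if its claims respect the inclusions of $\mathcal K$ and the semantic clause of each constructor, and if (C1) holds at it in case it is not a root. For a non-root, correctness depends only on the node, its parent and its descendants at distance at most $h$. If all nodes are correct, then the claimed subconcepts are exactly the true ones.

A *patch* is a labelled ordered tree of height at most $h+1$ and out-degree at most $t$ in which all children of the root are correct. Start with all patches. Repeatedly delete a patch if the subtree at one of its root's children is not the truncation to height $h$ of a remaining patch.

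Then search for a labelled forest of height at most $h+1$ such that:

- its claims and edges satisfy the assertions of $\mathcal K$;
- its nodes of depth at most one are correct, and (C2) holds;
- the subtree at each node of depth one is the truncation to height $h$ of a surviving patch.

Given such a forest, overlapping surviving patches level by level extends it to a forest model with a certificate. Conversely, in a forest model with a certificate, the patches occurring at non-root nodes are never deleted, so its top part is found by the search. By Lemma 7.3, the search succeeds iff $\mathcal K\not\models q$.

Each object considered has at most $t^{h+3}$ nodes, so there are $2^{t^{O(h)}P}$ of them. Local matches are found by trying at most $(t^{h+3})^{2m}$ maps. The total time is $2^{m\,t^{O(h)}P}$. By (2), its double logarithm is
$$O\Big(\log m+h\log t+\frac mh\log(3h)\Big).$$
Put $\mu:=m/\log t$ and $h:=\lceil\sqrt{\mu\log(2+\mu)}\,\rceil$. Then $\log(3h)=O(\log(2+\mu))$, and each of the three summands is $O(F(m,t))$. ∎

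## 8 Putting the Bounds Together

**Theorem 8.1.** *There are constants $t_0$ and $\eta>0$ with the following property. Let $T:\mathbb N\to\mathbb N$ be computable in time polynomial in $m$, with $t_0\le T(m)\le2^m$ and $T(m+1)\le T(m)^2$ for all large $m$. Then no algorithm decides, for every $m$, all instances $\mathcal K\models q$ with $|q|\le m$ and $|\mathcal K|\le T(m)$ in time $O\big(2^{2^{\eta F(m,T(m))}}\big)$. This holds for each of $\mathcal{ALC}_{\mathsf{Self}}$ and $\mathcal{ALCI}$, even with one role name and queries of treewidth at most two.*

*Proof.* Take $C$ from Corollary 6.4 and put $t_0:=4C$. The constants hidden in the estimates of $F$ below do not depend on $T$. Let $m_0\ge4C$ be such that the assumptions on $T$ hold from $m_0$ on.

For $m\ge m_0$, let $\lambda\ge1$ be maximal with $C4^\lambda\le T(m)$ and $4C\lambda\le m$. Since $T(m)\le2^m$, we have $\lambda=\Theta(\log T(m))$. Let $J\ge2$ be maximal with $C\lambda kJ^2\le m$, where $k=\lfloor\log J\rfloor$. Then $kJ^2=\Theta(m/\lambda)$ and $k=\Theta(\log(2+m/\lambda))$. So the number of address bits is
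$$n(m):=\lambda kJ=\Theta\Big(\sqrt{m\lambda\log(2+m/\lambda)}\Big)=\Theta\big(F(m,T(m))\big).$$

Given a sufficiently long word $w$, find the least $m\ge m_0$ with $n(m)\ge|w|+3$. Then $m>m_0$, and by minimality
$$F(m,T(m))\le F\big(2(m-1),T(m-1)^2\big)=2F(m-1,T(m-1))=O(|w|).$$
In particular, $m=O(|w|^2)$ and $\lambda=O(|w|)$. Corollary 6.4 thus reduces the question whether $w\in\mathcal L$, in time $2^{O(|w|)}$, to an instance with $|q|\le m$ and $|\mathcal K|\le T(m)$. For small enough $\eta$, the supposed algorithm would decide $\mathcal L$ in time $O(2^{2^{|w|/3}})$. This contradicts Lemma 2.1. ∎

Taking $T(m)=m$ and using Theorem 7.1 settles the combined complexity.

**Corollary 8.2.** *In terms of $n=|\mathcal K|+|q|$, CQ entailment has deterministic time complexity $2^{2^{\Theta(\sqrt n\,\log n)}}$ in each of $\mathcal{ALC}_{\mathsf{Self}}$, $\mathcal{ALCI}$ and $\mathcal{ALCI}_{\mathsf{Self}}$.*

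For a fixed KB, we can also remove almost all concept names.

**Theorem 8.3.** *There are fixed $\mathcal{ALC}_{\mathsf{Self}}$ KBs*

1. *with one role name and one concept name, and*
2. *with one role name and two concept names, where $\mathsf{Self}$ occurs only in $\top\sqsubseteq\exists r.\mathsf{Self}$,*

*for each of which CQ entailment is 2ExpTime-complete and has deterministic time complexity $2^{2^{\Theta(\sqrt{m\log m})}}$, where $m=|q|$. The lower bounds hold for queries of treewidth at most two over the signature of the KB.*

*Proof.* The upper bounds are cases of Theorem 7.1. For $T\equiv t_0$, the proof of Theorem 8.1 always chooses $\lambda=1$, and its reduction runs in polynomial time. So both lower bounds hold for the fixed KB $\mathcal K:=\mathcal K^{\mathsf{self}}_{G_1}$.

Let $C_1,\dots,C_\nu$ be the concept names of $\mathcal K$ and of the queries produced by this reduction. In each of the two cases we define concepts $\hat C_j$. We obtain $\hat{\mathcal K}$ by substituting $\hat C_j$ for $C_j$, and in case 1 we also drop the reflexivity axiom. We obtain $\hat q$ by replacing each atom $C_j(x)$ by the CQ expressing $\hat C_j(x)$. This only adds loops and pendant paths. So $|\hat q|=O(|q|)$, and the treewidth stays at most two.

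We will choose the concepts so that the following holds:

> $(\ast)$ Every reflexive interpretation $\mathcal I$ can be turned, by erasing its concept names and attaching fresh outgoing paths, into an interpretation $\hat{\mathcal I}$ with $\hat C_j^{\hat{\mathcal I}}=C_j^{\mathcal I}$ for all $j$. In case 2, $\hat{\mathcal I}$ is reflexive.

This implies that $\mathcal K\models q$ iff $\hat{\mathcal K}\models\hat q$. Indeed, let $\mathcal I$ be a countermodel for $\mathcal K$ and $q$. Apart from reflexivity, each inclusion has a concept name on the left and a negation-free concept on the right, so $\hat{\mathcal I}\models\hat{\mathcal K}$. Every variable of $q$ occurs in a concept atom, so a match of $\hat q$ would restrict to a match of $q$ in $\mathcal I$.

Conversely, take a countermodel for $\hat{\mathcal K}$ and $\hat q$, interpret each $C_j$ as $\hat C_j$, and keep only the elements with an $r$-loop. The named element and every witness required by the axioms satisfy some $\hat C_j$, and in both cases below such elements have loops. So the result is a countermodel for $\mathcal K$ and $q$. It remains to establish $(\ast)$.

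*Case 1.* Put
$$\hat C_j:=\exists r.\mathsf{Self}\sqcap\exists r.\big(A\sqcap(\exists r.)^jA\big).$$
Attach to each old element $v$ a fresh loop-free path $v\to v_0\to\dots\to v_\nu$. Put $v_0$ into $A$, and for $j\ge1$ put $v_j$ into $A$ iff $v\in C_j^{\mathcal I}$. Only old elements have loops, and the only successor of $v$ in $A$ is $v_0$. This gives $(\ast)$.

*Case 2.* Put $d:=\nu+2$. For $1\le j<d$, consider the word $\omega_j:=(AB)^j\,\top\,(BA)^{d-j}$. Let $D_j$ be the nested existential restriction saying that some $r$-walk starting at a successor satisfies the letters of $\omega_j$ in order. Put $\hat C_j:=D_j\sqcap D_{d-1}$.

Attach to each old element $v$ a path spelling $\omega_{d-1}$, and a path spelling $\omega_j$ for each $j$ with $v\in C_j^{\mathcal I}$. All new elements get loops. The element at the letter $\top$, which we call the *gap*, is in neither $A$ nor $B$. Each of the other new elements is in exactly one of them.

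We claim that a walk inside an $\omega_j$-path can satisfy $\omega_i$ only if $i=j$. The walk must advance whenever the letter switches between $A$ and $B$, and it can be on the gap only at its letter $\top$. If it is on the gap there, counting the elements on both sides gives $i\le j$ and $d-i\le d-j$, so $i=j$. Otherwise it stays on one side of the gap, which has at most $2d-2$ elements. But it advances at least $(2i-1)+(2(d-i)-1)=2d-2$ times, which is impossible. This proves the claim.

A walk witnessing $D_i$ starts in $A$, so it lies inside one attached path. Hence an old element satisfies $D_i$ iff it received an $\omega_i$-path. A new element satisfies at most one $D_i$, and therefore no $\hat C_j$. This gives $(\ast)$. ∎

The restrictions in Theorem 8.3 cannot be tightened.

**Proposition 8.4.** *CQ entailment for $\mathcal{ALC}_{\mathsf{Self}}$ is in ExpTime in each of the following cases:*

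1. *the query has treewidth at most one (in particular, if it has no role atom);*
2. *the KB and the query use one role name and no concept name;*
3. *they use one role name $r$ and one concept name $A$, and the KB contains $\top\sqsubseteq\exists r.\mathsf{Self}$.*

*Proof.* (1) A connected query of treewidth at most one rolls up into a concept $D$ of linear size, using inverses, role intersection and $\mathsf{Self}$. It is entailed iff $\mathcal K\cup\{D\sqsubseteq\neg\top\}$ is unsatisfiable. This KB belongs to $\mathcal{ZIQ}$, whose satisfiability problem is in ExpTime [CEO09].

(2) An element with a loop matches every query, so countermodels are loop-free. Replacing $\exists r.\mathsf{Self}$ by $\neg\top$ therefore leaves the countermodels unchanged. CQ entailment for $\mathcal{ALC}$ is in ExpTime [Lut08].

(3) In a reflexive interpretation, a query without concept atoms always has a match, and any other query has one iff $A$ is non-empty. So (1) applies. ∎

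## 9 Conclusions

The hardness discovered by Bednarczyk and Rudolph can be carried entirely by the query: a fixed ontology with one reflexive role is enough. Moreover, $\mathsf{Self}$ and inverse roles have the same worst-case cost, namely $2^{2^{\Theta(F(m,t))}}$. The upper and lower bounds meet because both come from the same count. A query with $m$ atoms can run about $m/h$ paths across $h$ levels of a tree, and each path can carry about $\log h$ bits. Those $h$ levels can store about $h\log t$ address bits. Balancing the two quantities gives $F$.
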